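\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\KV}{\mathrm{K}\mathbf{Var}_k}
\newcommand{\KVh}{\hat{\mathrm{K}}\mathbf{Var}_k}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Pseudo-quotients through their fibres]{Pseudo-quotients through their fibres,\\ with an application to character varieties}
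\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gonz\'alez-Prieto's theorem that, in characteristic zero, pseudo-quotients have a well-defined virtual class, are additive under saturated decompositions and restrict to cores. The point is that all pseudo-quotients of an action have the same fibres. As an application, we pass from $\SL$-representation varieties with punctures of Jordan type to their character varieties by means of an explicit transversal. We also compute the classes of these representation varieties from scratch, modulo the relations that make conic bundles multiplicative.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero. The homomorphisms from a finitely generated group to a reductive group form an algebraic variety, the representation variety, and its quotient under conjugation is the character variety. For surface groups, the invariants of these spaces have been computed by counting points over finite fields \cite{HRV,Mereb}, by stratification \cite{LMN,MM}, and through Topological Quantum Field Theories (TQFTs) \cite{GP-TQFT,Vogel}. The last two methods treat the representation variety first, so they require control of the class of a quotient in the Grothendieck ring of varieties $\KV$.

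Pseudo-quotients were introduced by Gonz\'alez-Prieto \cite{GP} for this purpose, and were later applied to arbitrary reductive groups in \cite{GPZ}. They satisfy the topological axioms of a good quotient, with no condition on regular functions. We recall their definition, and that of a core, in Section \ref{sec:pq}. The main theorem of \cite{GP} is the following.

\begin{mainthm}\label{thm:A}
Let an algebraic group $G$, not necessarily reductive, act on a variety $X$, and let $\pi: X \to \overline{X}$ be a pseudo-quotient.
\begin{enumerate}
\item Every pseudo-quotient $X \to \overline{X}'$ satisfies $[\overline{X}'] = [\overline{X}]$ in $\KV$.
\item If $X = Y \sqcup U$ with $Y$ closed and $U$ open and saturated, then $[\overline{X}] = [\overline{Y}] + [\overline{U}]$ for all pseudo-quotients $Y \to \overline{Y}$ and $U \to \overline{U}$.
\item If $(Y,H)$ is a core, then $\pi|_Y: Y \to \overline{X}$ is a pseudo-quotient for the action of $H$.
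\end{enumerate}
\end{mainthm}

The obstacle in (1) is that no morphism between $\overline{X}$ and $\overline{X}'$ is given. In \cite{GP}, Zariski's main theorem and the closure of the graph of an invariant function are used to show that a normal pseudo-quotient of an irreducible variety is a good quotient. The result then follows from the universal property of good quotients and an induction over normal loci. A shortcut is noted in \cite[Remark 4.4]{GP}, but only when some pseudo-quotient is also categorical.

We observe that the image of $X$ in $\overline{X} \times \overline{X}'$ is a constructible set which projects bijectively onto both factors. This proves Theorem \ref{thm:A} in full, with no use of normality, invariant functions or universal properties. The whole proof is contained in Sections \ref{sec:K} and \ref{sec:pq}.

We then turn to the application given in \cite{GP}. Consider a closed orientable surface of genus $g$ with punctures whose holonomies are conjugate to $-\Id$ or to $J_\pm = \left(\begin{smallmatrix} \pm 1 & 1 \\ 0 & \pm 1\end{smallmatrix}\right)$. Let $r \geq 1$ be the number of punctures of type $J_\pm$. Put $\sigma = 1$ if the number of punctures of type $J_-$ or $-\Id$ is even, and $\sigma = -1$ otherwise. Write $\fX$ for the $\SL$-representation variety and $[\cR]$ for the class of the character variety, whose meaning is recalled in Section \ref{sec:char}. Let $q = [\A^1]$, $\KVh = \KV[(q^3-q)^{-1}]$ and $n = 2g+r-2$, and define the following elements of $\ZZ[q,(q^3-q)^{-1}]$:
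\begin{align*}
F_{1} &= (q^2-1)^n + \tfrac12 (q-1)^n(2^{2g}+q-3) + \tfrac{(-1)^r}{2}(q+1)^n(2^{2g}+q-1),\\
F_{-1} &= (q^2-1)^n + (2^{2g-1}-1)(q-1)^n - (-1)^r\, 2^{2g-1}(q+1)^n.
\end{align*}
Setting $\varepsilon = (1+\sigma)/2$, the formulas at stake are
\begin{align}
[\fX] &= (q^3-q)\, q^{2g-2} F_\sigma, \label{eq:X}\\
[\cR] &= q^{2g-2} F_\sigma + \varepsilon\, 2^{2g} q^{2g-2}\left((q-1)^r + (-1)^r (q-1)\right). \label{eq:R}
\end{align}
Finally, let $I \subseteq \KVh$ be the ideal generated by the elements $[W] - (q+1)[V]$, where $W \to V$ is a smooth conic bundle.

\begin{mainthm}\label{thm:B}
Let $g \geq 0$ and $r \geq 1$.
\begin{enumerate}
\item[(a)] Formulas \eqref{eq:X} and \eqref{eq:R} are equivalent in $\KVh$.
\item[(b)] Both formulas hold in $\KVh/I$. In particular, for $k = \mathbb{C}$ they hold for $E$-polynomials.
\end{enumerate}
\end{mainthm}

The application in \cite{GP} is formula \eqref{eq:R} in $\KVh$. It is deduced there from \eqref{eq:X}, which is quoted from the TQFT computation \cite[Theorem 5.10]{GP-TQFT}. Part (a) therefore gives the same conclusion from the same input. Its proof replaces Luna's slice theorem, the $\ZZ_2$-equivariant product formulas and the analysis of the reducible strata by one transversal to the orbits.

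Part (b) does not use \cite{GP-TQFT}, but its conclusion is weaker than equality in $\KVh$. The ideal $I$ enters only through Lemma \ref{lem:eta}. We have not been able to remove it, and we have not verified the quoted formula \eqref{eq:X} in $\KVh$ itself. A sign that this is delicate is that the generic fibre of the commutator map of $\SL$ is not rational \cite{BKS}.

Our statement corrects the one printed in \cite{GP} in two places. First, the factor $(-1)^r$ in $F_1$ is missing there from the class of the character variety. For $g=r=\sigma=1$, formula \eqref{eq:R} gives $q^2-2q-3$, as in \cite[Theorem 1.1]{LMN}, while the printed formula gives $2q^2+2q$. Second, $r \geq 1$ is needed: for $g=1$, $r=0$ and $\sigma=-1$ the formula gives $0$, but the character variety is a point.

Several ingredients of Theorem \ref{thm:B} come from earlier work. Fixing the holonomy at a puncture is the point of view of \cite{LMN}. Convolution of class functions underlies the arithmetic method \cite{HRV}, and auxiliary flags are used in \cite{Mellit,deAmorin}. The splitting of an $\SL$-variety according to the characters of $(\ZZ/2)^{2g}$ follows \cite{HT}. The idea of working modulo $\PP^1$-fibrations comes from Vogel's treatment of closed surfaces \cite[Chapter 5]{Vogel}. What shortens the computation here is Lemma \ref{lem:handle}, which trades a $\PGL$-handle for two unipotent punctures.

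\section{The Grothendieck ring and fibres of morphisms}\label{sec:K}

In this section we prove the only fact about $\KV$ that Theorem \ref{thm:A} requires. Varieties may be reducible. A constructible subset $Z$ of a variety is a finite disjoint union of locally closed sets $Z_i$, and its virtual class $[Z] = \sum_i [Z_i]$ does not depend on the decomposition.

We use two textbook results. The image of a constructible set under a morphism is constructible (Chevalley). In characteristic zero, an injective dominant morphism of irreducible varieties is birational. Part (i) below is a well-known consequence, see for instance \cite{Beke}.

\begin{lem}\label{lem:fibres}
Let $f: X \to Y$ and $f': X \to Y'$ be morphisms of varieties.
\begin{enumerate}
\item[(i)] If $f$ is injective on a constructible set $Z \subseteq X$, then $[f(Z)] = [Z]$.
\item[(ii)] If $f(x_1) = f(x_2)$ is equivalent to $f'(x_1) = f'(x_2)$ for all $x_1,x_2 \in X$, then $[f(X)] = [f'(X)]$.
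\end{enumerate}
\end{lem}

\begin{proof}
For (i), by additivity we may assume that $Z$ is locally closed and non-empty. On an irreducible open subset of $Z$, the map $f$ is birational onto the closure of its image. Hence $f$ maps some non-empty open subset of $Z$ isomorphically onto a locally closed subset of $Y$. Remove this open set and conclude by noetherian induction.

For (ii), let $Z \subseteq Y \times Y'$ be the image of $(f,f')$, which is constructible. The hypothesis says that both projections are injective on $Z$. By (i), we get $[f(X)] = [Z] = [f'(X)]$.
\end{proof}

\section{Uniqueness and properties of pseudo-quotients}\label{sec:pq}

Throughout this section, an algebraic group $G$ acts on a variety $X$. Both definitions are those of \cite{GP}.

\begin{defn}
A surjective $G$-invariant morphism $\pi: X \to \overline{X}$ is a \emph{pseudo-quotient} if $\overline{\pi(W_1)} \cap \overline{\pi(W_2)} = \emptyset$ whenever $W_1, W_2 \subseteq X$ are disjoint, closed and $G$-invariant. A subset of $X$ is \emph{saturated} if it is a union of fibres of $\pi$.
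\end{defn}

As noted in \cite[Remark 3.2]{GP}, the action determines the fibres:
\begin{equation}\label{eq:fibres}
\pi(x_1) = \pi(x_2) \quad \Longleftrightarrow \quad \overline{Gx_1} \cap \overline{Gx_2} \neq \emptyset.
\end{equation}
Indeed, $\pi$ is constant on each orbit closure because its fibres are closed and invariant, and it separates disjoint orbit closures by definition.

\subsection{Uniqueness and stratifications}

Parts (1) and (2) of Theorem \ref{thm:A} are the cases of one and two strata in the following result.

\begin{prop}
Let $\pi: X \to \overline{X}$ be a pseudo-quotient, and let $X = \bigsqcup_i X_i$ be a finite partition into saturated locally closed sets. For any pseudo-quotients $\pi_i: X_i \to \overline{X}_i$, we have $[\overline{X}] = \sum_i [\overline{X}_i]$.
\end{prop}

\begin{proof}
For $x \in X_i$, the closure of $Gx$ in $X$ lies in a fibre of $\pi$, hence in $X_i$. It is therefore also the closure of $Gx$ in $X_i$. By \eqref{eq:fibres}, the morphisms $\pi|_{X_i}$ and $\pi_i$ have the same fibres, so $[\pi(X_i)] = [\overline{X}_i]$ by Lemma \ref{lem:fibres}. Since the $X_i$ are saturated, the sets $\pi(X_i)$ partition $\overline{X}$.
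\end{proof}

\subsection{Cores}

\begin{defn}
A \emph{core} consists of a subvariety $Y \subseteq X$ and an algebraic subgroup $H \leq G$ with the following properties.
\begin{enumerate}
\item[(i)] $\overline{Hy} \subseteq Y$ for all $y \in Y$.
\item[(ii)] $\overline{Gx}$ meets $Y$ for all $x \in X$.
\item[(iii)] $\overline{GW_1} \cap \overline{GW_2} = \emptyset$ whenever $W_1, W_2$ are disjoint $H$-invariant closed subsets of $Y$.
\end{enumerate}
\end{defn}

The next proof is that of \cite{GP}, without its step on preimages.

\begin{proof}[Proof of Theorem \ref{thm:A}\,(3)]
The morphism $\pi|_Y$ is $H$-invariant. It is surjective by (ii), since $\pi$ is constant on orbit closures. Given $W_1, W_2$ as in (iii), the sets $\overline{GW_i}$ are disjoint, closed and $G$-invariant. Hence their images under $\pi$ have disjoint closures, and so do the smaller sets $\pi(W_i)$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

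\section{Parabolic character varieties}\label{sec:char}

The aim of this section is to prove Theorem \ref{thm:B}\,(a). Let $\cC$ be the conjugacy class of $J_+$, that is, the set of $x \in \SL$ with $\tr x = 2$ and $x \neq \Id$. Recall that $[\cC] = q^2-1$ and $[\SL] = [\PGL] = q^3-q$. The conjugacy class of $J_-$ is $-\cC$, so collecting signs identifies the representation variety, equivariantly, with
$$
\fX = \Big\{ (C_j, A_i, B_i) \in \cC^r \times \SL^{2g} \;\Big|\; C_1 \cdots C_r \prod_{i=1}^g [A_i,B_i] = \sigma\, \Id \Big\},
$$
where $[A,B] = ABA^{-1}B^{-1}$. Conjugation acts through $\PGL$.

The variety $\fX$ is given only as a quasi-affine variety, so the class of its quotient needs a definition. In \cite[Section 8]{GP} it is obtained by cutting $\fX$ into invariant strata and adding the classes of their quotients. Accordingly, we set
$$
[\cR] = \sum_i [\overline{\fX}_i],
$$
where $\fX = \bigsqcup_i \fX_i$ is any finite partition into invariant locally closed sets with pseudo-quotients $\fX_i \to \overline{\fX}_i$. Such partitions exist by Rosenlicht's theorem that every action has a geometric quotient on a dense open set \cite{Rosenlicht}. The proof below shows that the sum does not depend on the choices. In particular, it is the class of any good quotient or pseudo-quotient of $\fX$, if there is one.

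\begin{prop}\label{prop:orbits}
In $\KVh$ we have
$$
[\cR] = \frac{[\fX]}{q^3-q} + \varepsilon\, 2^{2g} q^{2g-2}\left((q-1)^r + (-1)^r (q-1)\right).
$$
\end{prop}

\begin{proof}
Let $Y \subseteq \fX$ be given by $C_1 = J_+$. The stabilizer of $J_+$ in $\PGL$ is the group $U$ of matrices $u_s = \left(\begin{smallmatrix} 1 & s \\ 0 & 1 \end{smallmatrix}\right)$, so every orbit $O \subseteq \fX$ meets $Y$ in one $U$-orbit. If $C \in \cC$ does not fix the standard basis vector $e$, then the matrix with columns $(C-\Id)e$ and $e$ conjugates $J_+$ to $C$. This trivializes $C_1: \fX \to \cC$ over two open sets $V$ covering $\cC$, and turns $O$ into $V \times (O \cap Y)$. Hence $[\fX] = (q^2-1)[Y]$. Moreover $O$ is closed in $\fX$, since the orbits of a unipotent group on an affine variety are closed \cite[Proposition 4.10]{Borel}.

By \eqref{eq:fibres}, the fibres of $\fX_i \to \overline{\fX}_i$ are thus the orbits. If $T \subseteq Y$ is constructible and meets each $U$-orbit exactly once, Lemma \ref{lem:fibres} gives $[\overline{\fX}_i] = [T \cap \fX_i]$, so that $[\cR] = [T]$. To construct $T$, note that
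$$
u_s \begin{pmatrix} a & b \\ c & d \end{pmatrix} u_s^{-1} = \begin{pmatrix} a+sc & b + s(d-a) - s^2c \\ c & d-sc \end{pmatrix}.
$$
The fixed locus $Y^U$ consists of the tuples all of whose matrices lie in $\pm U$. For any other tuple, look at its first matrix outside $\pm U$. If $c \neq 0$, a unique $s$ makes its entry $a$ vanish. If $c=0$, then $a \neq d$ and a unique $s$ makes $b$ vanish. The tuples normalized in this way form a constructible set $Z$, and $U \times Z \to Y - Y^U$ is bijective. So we may take $T = Y^U \sqcup Z$, and
$$
q[\cR] = [Y] + (q-1)[Y^U].
$$

On $Y^U$ the commutators are trivial and $C_j = u_{c_j}$, with $c_j \neq 0$ and $c_1 = 1$. Therefore $(q-1)[Y^U] = \varepsilon (2q)^{2g} p_r$, where $p_r$ is the class of $\{c \in \Gm^r \mid \sum_j c_j = 0\}$. Finally, $p_1 = 0$ and $p_r + p_{r-1} = (q-1)^{r-1}$, whence $q p_r = (q-1)^r + (-1)^r(q-1)$.
\end{proof}

Theorem \ref{thm:B}\,(a) follows at once.

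\section{The class of the $\SL$-representation variety}

It remains to prove \eqref{eq:X} modulo $I$. We first compute the contributions of the punctures and of handles with values in $\PGL$, and then lift the handles to $\SL$.

\subsection{Motivic functions}

A \emph{function} on a variety $V$ will mean an element $f$ of the Grothendieck ring of varieties over $V$. Its value $f(x)$ at a scheme-theoretic point $x$ is the class of the fibre over the residue field of $x$. Its integral $\int_V f \in \KV$ is obtained by forgetting the map to $V$. By spreading out and noetherian induction, a function is determined by its values \cite[Lemma 1.1.8]{CL}. We may thus compute fibre by fibre, provided that we work over an arbitrary extension field of $k$, as we do below.

Functions on $\SL$ have the associative convolution product $(f*h)(x) = \int_y f(y)h(y^{-1}x)$, which satisfies $\int f*h = \int f \cdot \int h$. Its unit is the characteristic function $\delta$ of $\Id$. Let $\one$ be the constant function and $N$ the characteristic function of $\cC$. For a line $\ell \in \PP^1$, let $G_\ell \subseteq \SL$ be its stabilizer and $U_\ell \cong \A^1$ its pointwise stabilizer. We set
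$$
P(x) = [\{\ell \mid x \in G_\ell\}], \qquad S(x) = [\{\ell \mid x \in U_\ell\}] = N(x) + (q+1)\delta(x).
$$
Then $\int P = \int \one = q^3-q$ and $\int S = q(q+1)$.

Let $\eta$ be the function on $\A^1$ such that $1+\eta$ is the class of the squaring map $\A^1 \to \A^1$. We have $\eta(0) = 0$, $\eta(a) = 1$ for $a \in k^*$, $\eta(ab^2) = \eta(a)$ for $b \neq 0$, and $\int_{\Gm} \eta = 0$. The fibre of $\SL \to \PGL$ over $A$ has class $1 + \eta(\det A)$, computed on any lift of $A$ to $\GL$.

\subsection{Punctures}

We abbreviate $\alpha = -(q+1)$, $\beta = q-1$ and $\gamma = q^2-1$, so that $N = \alpha\delta + S$.

\begin{lem}\label{lem:N}
We have $N*S = \beta S - P + (q+1)\one$ and $N*P = N*\one = \gamma \one$.
\end{lem}

\begin{proof}
By definition, $(N*S)(x) = \int_\ell [\cC \cap xU_\ell]$ and $(N*P)(x) = \int_\ell [\cC \cap xG_\ell]$. If $x \notin G_\ell$, the trace is a non-constant affine function on $xU_\ell$, so $\cC \cap xU_\ell$ is one point. Since $xG_\ell$ is a family of such cosets parametrized by $\Gm$, we also get $[\cC \cap xG_\ell] = q-1$. If $x \in G_\ell$, then $\cC \cap xG_\ell = U_\ell - \{\Id\}$ again has class $q-1$. In this case $\cC \cap xU_\ell$ is the same set if $x \in U_\ell$, and is empty otherwise. Now integrate over $\ell$.
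\end{proof}

Put $b_m = (\beta^m - \alpha^m)/2q \in \ZZ[q]$, so that $b_{m+1} = \alpha^m + \beta b_m$. By induction, for $m \geq 1$ there is a constant $d_m$ with
\begin{equation}\label{eq:power}
N^{*m} = \alpha^m \delta + b_m S - b_{m-1} P + d_m \one.
\end{equation}
The equality $\int N^{*m} = \gamma^m$ determines $d_m$. Evaluating at $\mp\Id$, we find
\begin{align*}
N^{*m}(-\Id) &= \frac{\gamma^m - \alpha^m - q(q+1)b_m}{q^3-q} - q b_{m-1},\\
N^{*m}(\Id) &= N^{*m}(-\Id) + \alpha^m + (q+1)b_m.
\end{align*}
For $m = n+2$, these expressions simplify to
\begin{equation}\label{eq:sphere}
\frac{q^2 N^{*(n+2)}(\sigma \Id)}{q^3-q} = \gamma^n - \frac{\beta^n + \alpha^n}{2} + \varepsilon\, \frac{\beta^{n+1} - \alpha^{n+1}}{2}.
\end{equation}

\subsection{Handles}

The commutator is a well-defined morphism $\PGL^2 \to \SL$. For the two weights $w = 1$ and $w = \eta$ on $\Gm$, both extended by $w(0) = 0$, define
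$$
H_w(x) = \int_{\{(A,B) \in \PGL^2 \,\mid\, [A,B] = x\}} w(\det A).
$$

\begin{lem}\label{lem:handle}
Writing $t = \tr x$, we have
\begin{align*}
H_1 &= q^2\, N*N + \gamma\,(P - \one),\\
H_\eta &= q\,(q+1-P)\,\eta(t-2) - qN + (q^3-q)\delta.
\end{align*}
In particular, $N*H_1 = q^2 N^{*3}$.
\end{lem}

\begin{proof}
Lift $A$ to $\GL$. The equation $[A,B] = x$ reads $BAB^{-1} = x^{-1}A$, and it forces $\tr(x^{-1}A) = \tr A$. Fix $A$ satisfying this trace condition. We compare the solutions $B$ with the lines $\ell$ such that $A\ell \neq \ell$.
\begin{itemize}
\item Suppose that neither $A$ nor $x^{-1}A$ is scalar. They have the same characteristic polynomial. Choose $v_0 \neq 0$ which is not an eigenvector of $x^{-1}A$. Then $B \mapsto B^{-1}\langle v_0 \rangle$ is an isomorphism from the solutions to the lines. Its inverse sends $\langle v \rangle$ to the map taking the basis $(v,Av)$ to $(v_0, x^{-1}Av_0)$.
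\item If $A$ is scalar, there are no lines, and the solutions have class $(q^3-q)\delta(x)$.
\item If only $x^{-1}A$ is scalar, then $A = x$ in $\PGL$ and $x \in \cC$. There are no solutions, and the lines have class $q$.
\end{itemize}
Hence $H_w = E_w + (q^3-q)\delta - qN$, where $E_w(x)$ is the integral of $w(\det A)$ over the pairs $(A,\ell)$ with $\tr(x^{-1}A) = \tr A$ and $A\ell \neq \ell$.

To compute $E_w$, fix $\ell$ first and take a basis whose first vector spans $\ell$. Then $A$ has a unique lift $\left(\begin{smallmatrix} a & ad-D \\ 1 & d \end{smallmatrix}\right)$, with $(a,d) \in \A^2$ and determinant $D \in \Gm$. The matrix $(y_{ij}) = x^{-1} - \Id$ has determinant $2-t$, and the trace condition is
$$
y_{11}a + y_{12} + y_{21}(ad-D) + y_{22}d = 0.
$$
Let $\mu = \int_{\Gm} w$. There are three cases.
\begin{itemize}
\item $x \notin G_\ell$. Here $y_{21} \neq 0$ and the equation becomes
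$$
(y_{21}a + y_{22})(y_{21}d + y_{11}) = y_{21}^2 D - (t-2).
$$
For fixed $D$ this curve has class $q-1$, or $2q-1$ if the right-hand side vanishes. The contribution is $(q-1)\mu + q\,w(t-2)$.
\item $x \in G_\ell - U_\ell$. Here $y_{21} = 0 \neq y_{11}$, so the equation defines a line for each $D$. The contribution is $q\mu$.
\item $x \in U_\ell$. The equation is $y_{12} = 0$. The contribution is $q^2\mu\,\delta(x)$.
\end{itemize}
Integrating over $\ell$, we obtain
$$
E_w = (q+1-P)\big((q-1)\mu + q\,w(t-2)\big) + q\mu(P-S) + q^2(q+1)\mu\,\delta.
$$
For $w = \eta$ we have $\mu = 0$, which gives $H_\eta$. For $w=1$ we have $\mu = q-1$ and $(q+1-P)\,w(t-2) = q+1-P-qN$, so
$$
H_1 = (q^3+1)\one - P - 2q^2 S + q^2(q+1)^2\delta.
$$
This is the stated formula, since $N*N = (q+1)\one - P - 2S + (q+1)^2\delta$ by Lemma \ref{lem:N}. The same lemma gives $N*(P-\one) = 0$, whence the last claim.
\end{proof}

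\begin{lem}\label{lem:variant}
For $m \geq 1$, we have $(N^{*m} * H_\eta)(\sigma\Id) = (q^3-q)(\beta^m + \sigma\alpha^m)/2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:handle}, the function $H_\eta$ takes the values $q^3-q$, $0$, $-q$ and $q^2$ on $\Id$, $-\Id$, $\cC$ and $-\cC$, respectively. So it has integral $q^2(q-1)$ over each of $U_\ell$ and $-U_\ell$. At an element of $G_\ell$ with eigenvalue $\lambda \neq \pm1$ on $\ell$, we have $t-2 = (\lambda-1)^2/\lambda$, and the value is $q(q-1)\eta(\lambda)$. Since $\int_{\lambda \neq 0,\pm1} \eta(\lambda) = -2$, these elements contribute $-2q^2(q-1)$. Thus $\int_{G_\ell} H_\eta = 0$. Moreover, by definition, $\int_{\SL} H_\eta = [\PGL]([\SL] - [\PGL]) = 0$.

Consequently, for $f = \delta, S, P, \one$, the value $(f*H_\eta)(\sigma\Id)$ equals $\varepsilon(q^3-q)$, $q(q^3-q)$, $0$ and $0$, respectively. By \eqref{eq:power}, the value sought is $(q^3-q)(\varepsilon\alpha^m + qb_m)$.
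\end{proof}

\subsection{Surface groups}

All the identities so far hold in $\KVh$. The ideal $I$ serves only to make $\eta$ multiplicative.

\begin{lem}\label{lem:eta}
For morphisms $a,b: V \to \Gm$ and any function $f$ on $V$, we have $\int_V f\,\eta(a)\eta(b) \equiv \int_V f\,\eta(ab)$ modulo $I$.
\end{lem}

\begin{proof}
By linearity and base change, we may take $f=1$. Consider first a family of affine conics $ax^2+by^2 = c$ over any base. Where $c \neq 0$, it is a smooth conic bundle minus a double cover at infinity, which has class $1+\eta(ab)$ because $-1$ is a square. Where $c = 0$, it is the cone over that cover. Modulo $I$, its class is therefore $\int (q - \eta(ab)) + q\int_{c=0} \eta(ab)$.

Apply this in two ways to the subvariety $W \subseteq V \times \A^3$ given by $ax^2+by^2+z^2 = 1$. As a family over the $z$-line, with $c = 1-z^2$, we get $[W] \equiv \int_V (q^2 + q\,\eta(ab))$. As a family over the $y$-line, with $c = 1-by^2$, we get
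$$
[W] \equiv \int_V \big(q(q-\eta(a)) + q(1+\eta(b))\eta(a)\big) = \int_V \big(q^2 + q\,\eta(a)\eta(b)\big).
$$
Compare the two expressions and divide by $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}\,(b)]
Let $M \subseteq \cC^r \times \PGL^{2g}$ be defined by the same equation as $\fX$. The map $\fX \to M$ has class $\prod_i (1+\eta(\det A_i))(1+\eta(\det B_i))$. Expand this product and apply Lemma \ref{lem:eta}, using Zariski-local lifts to $\GL$. Modulo $I$, we obtain
$$
[\fX] \equiv \sum_{\kappa} Z_\kappa, \qquad Z_\kappa = \int_M \eta\Big(\prod_i (\det A_i)^{\kappa_i}(\det B_i)^{\kappa'_i}\Big),
$$
where $\kappa = (\kappa_i,\kappa_i')_i$ runs over $(\ZZ/2)^{2g}$.

We claim that $Z_\kappa$ is the same for all $\kappa \neq 0$. This follows from the usual Dehn twists. The substitutions $(A,B) \mapsto (A,BA)$ and $(A,B) \mapsto (AB,B)$ in one handle preserve its commutator, and together they permute the three non-zero values of $(\kappa_i,\kappa'_i)$ transitively. So $Z_\kappa$ depends only on the set of indices $i$ with $(\kappa_i,\kappa_i') \neq 0$. For two consecutive handles, put $K = BA^{-1}B^{-1}A'$ and consider
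$$
(A,B,A',B') \longmapsto (A,\; KB,\; KA'K^{-1},\; B'K^{-1}).
$$
This substitution preserves $K$, so it is invertible. It also preserves $[A,B][A',B'] = AKB'(A')^{-1}(B')^{-1}$, so it is an automorphism of $M$. Up to squares, it multiplies both $\det B$ and $\det B'$ by $\det A \det A'$. Hence a neighbour of any index in our set can be added to the set without changing $Z_\kappa$. Every non-empty set can thus be enlarged to $\{1,\ldots,g\}$, which proves the claim.

For $\kappa \neq 0$ we may therefore use the integrand $\eta(\det A_g)$. Since $r \geq 1$, the identity $N*H_1 = q^2N^{*3}$ removes the factors $H_1$ one at a time:
\begin{align*}
Z_0 &= (N^{*r} * H_1^{*g})(\sigma\Id) = q^{2g}\, N^{*(n+2)}(\sigma\Id),\\
Z_\kappa &= (N^{*r} * H_1^{*(g-1)} * H_\eta)(\sigma\Id) = q^{2g-2}\,(N^{*n} * H_\eta)(\sigma\Id).
\end{align*}
The second line occurs only for $g \geq 1$, and then $n \geq 1$. By \eqref{eq:sphere} and Lemma \ref{lem:variant},
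$$
\frac{[\fX]}{(q^3-q)\,q^{2g-2}} \equiv \gamma^n - \frac{\beta^n+\alpha^n}{2} + \varepsilon\,\frac{\beta^{n+1}-\alpha^{n+1}}{2} + (2^{2g}-1)\,\frac{\beta^n+\sigma\alpha^n}{2}.
$$
As $\alpha^n = (-1)^r(q+1)^n$, the right-hand side is $F_\sigma$. This proves \eqref{eq:X} modulo $I$, and Proposition \ref{prop:orbits} gives \eqref{eq:R}. Finally, the $E$-polynomial is multiplicative on fibrations with fibre $\PP^1$ \cite[Section 2]{LMN}, so it vanishes on $I$.
\end{proof}

\end{document}
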